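\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X(\Delta)}
\newcommand{\Y}{\mathcal Y(\Delta)}
\newcommand{\HG}{\mathcal H_{M_\Gamma}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hn}[1]{\lVert #1\rVert_{\mathcal H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bc}{\mathbf c}
\newcommand{\bs}{\mathbf s}
\newcommand{\bv}{\mathbf v}
\newcommand{\bA}{\mathbf A_{\mathbf c}}
\newcommand{\bD}{\mathbf D}
\newcommand{\bS}{\mathbf S}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}

\title{A Short Proof of the Identifiability Threshold\\ for Sparse Linear Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

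\begin{document}
\maketitle

\begin{abstract}
Heckel and B\"olcskei showed that operators whose spreading function occupies an unknown union of grid cells of total area at most $\Delta$ can be stably identified from one probing signal if and only if $\Delta\le 1/2$. The known proofs rest on two substantial results: the non-identifiability of operators with spreading area above one, and the existence of finite Gabor frames of full spark. We give a short proof that assumes neither. Full spark, in every dimension $L$, follows because a shortest polynomial relation among the time-frequency shifts of a generic vector must have degree divisible by $L$. Necessity follows from one trace inequality. The same tools identify almost all operators for $\Delta<1$.
\end{abstract}

\section{Introduction}

A time-varying linear channel returns a superposition of delayed and Doppler-shifted copies of its input,
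\begin{equation}
(H_sx)(t)=\iint s(\tau,\nu)\,x(t-\tau)\,e^{j2\pi\nu t}\,d\nu\,d\tau .
\label{eq:op}
\end{equation}
The identification problem is to recover the spreading function $s$ from the response to a single input $x$. If the support of $s$ is known, the critical support area is $1$. This goes back to Kailath \cite{Kai} and Bello \cite{Bel}, and was made rigorous by Kozek and Pfander \cite{KP} and by Pfander and Walnut \cite{PW06}. Heckel and B\"olcskei \cite{HB} found that the critical area is $1/2$ if the support is unknown, and that it returns to $1$ if a negligible set of operators may be excluded.

\paragraph*{Contributions}
We prove the main theorem of \cite{HB} from first principles, for every grid and including the endpoint $\Delta=1/2$. There are three steps. A dimension count shows that no input gives a lower stability bound on a region of area above $1$ (Lemma~\ref{lem:count}). Parseval's identity reduces probing with a periodic impulse train to an $L\times L^2$ Gabor matrix (Lemma~\ref{lem:parseval}). A symmetry argument shows that any $L$ columns of this matrix are generically independent (Lemma~\ref{lem:spark}).

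The main simplification is in the last step. It evaluates no determinant, isolates no monomial, and treats prime and composite $L$ alike. Apart from textbook algebra and Fourier analysis, we use only the basic properties of the function spaces in which the theorem is stated.

\paragraph*{Relation to previous work}
A result similar to that of \cite{HB} was obtained independently by Pfander and Walnut; see \cite{PW16}, and \cite{WPK} for a survey. The statements of our three lemmas are essentially known, and our contribution lies in the proofs.

For necessity, \cite{HB} quotes the known-support theorem of \cite{KP,PW06}. That theorem is proved by passing, through Gabor analysis and synthesis operators, to a bi-infinite matrix with off-diagonal decay, and showing that such a matrix has no bounded left inverse; see also \cite{Pf,GPR}. We keep from this work the idea of testing with modulated spreading functions. We replace the frames and the matrix theorem by two orthonormal systems and a trace comparison in the manner of Ramanathan and Steger \cite{RS}; see also \cite{GKS}. The underlying count of degrees of freedom is Kailath's.

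The weighted impulse train and the reduction to a Gabor matrix come from \cite{PW06,HB}. Lemma~\ref{lem:parseval} is that reduction, written without the Zak transform.

For full spark, \cite{HB} quotes Lawrence, Pfander, and Walnut \cite{LPW}, whose proof requires $L$ to be prime and uses Chebotarev's theorem on Fourier minors. Malikiosis \cite{Mal} settled all $L$. He expands each minor into products of smaller minors, evaluates one term through Vandermonde determinants, and shows by a cyclic normalization and a second-moment rearrangement argument that this term cannot cancel. Recent constructions \cite{Li} still build on his result. Abreu et al.\ \cite{ABHLS} obtain full spark for odd $L$ from the zeros of theta functions. Note that area exactly $1/2$ occurs only for even $L$.

Our proof of Lemma~\ref{lem:spark} combines two classical ideas. One is to apply a symmetry to a shortest linear relation, as in Artin's proof of the independence of characters \cite{Art}. The other is that the Heisenberg commutator restricts the degree of a semi-invariant form, which is familiar from the theory of theta groups \cite{Mum}. To our knowledge they have not been applied to this problem before.

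\paragraph*{Organization of the paper}
Section~\ref{sec:problem} fixes the setting and Section~\ref{sec:main} states the results. Section~\ref{sec:proof} proves the threshold $1/2$, and Section~\ref{sec:almost} treats almost all operators.

\paragraph*{Notation}
We write $j=\sqrt{-1}$, and use boldface for vectors and matrices. The symbols $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ refer to $L^2$, and $\norm{\cdot}_2$ is the Euclidean norm. The indicator function of a set $B$ is $1_B$. Time-frequency shifts are denoted by $(\rho(\tau,\nu)x)(t)=e^{j2\pi\nu t}x(t-\tau)$.

\section{Problem statement}\label{sec:problem}

As in \cite{HB}, spreading functions belong to Feichtinger's algebra $S_0(\R^2)$, inputs to the dual space $S_0'(\R)$, and outputs to $L^2(\R)$. The operator norm is $\hn{H_s}=\norm{s}$, and \eqref{eq:op} is read as the pairing
\begin{equation}
(H_sx)(t)=\int\kappa_s(t,u)\,x(u)\,du,\qquad
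\kappa_s(t,u)=\int s(t-u,\nu)\,e^{j2\pi\nu t}\,d\nu .
\label{eq:kernel}
\end{equation}
We need the following standard facts \cite[Chs.~11--12]{Gro}. The space $S_0$ consists of continuous functions, is invariant under dilations, and contains the Schwartz space with continuous inclusion. Time-frequency shifts are isometries of $S_0$ and $S_0'$. Equally spaced impulse trains with bounded weights belong to $S_0'$.

\paragraph*{Restrictions on the spreading function}
Fix $T>0$ and an integer $L\ge2$. Let $U=[0,T)\times[0,1/(TL))$ and $\Sigma=\{0,\dots,L-1\}^2$. The cell with index $\gamma=(k,m)\in\Sigma$ is $U_\gamma=U+(kT,m/(TL))$. For $\Gamma\subseteq\Sigma$, the region $M_\Gamma=\bigcup_{\gamma\in\Gamma}U_\gamma$ has area $|\Gamma|/L$. Set
\[
\HG=\{H_s:\operatorname{supp}s\subseteq M_\Gamma\},\qquad
\X=\bigcup_{|\Gamma|\le\Delta L}\HG .
\]
The unitary dilation $x(t)\mapsto\sqrt T\,x(Tt)$ conjugates $H_s$ to the operator with spreading function $s(T\tau,\nu/T)$. It preserves $\hn{\cdot}$ and turns the grid $(T,L)$ into the grid $(1,L)$. We therefore take $T=1$ from now on.

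The \emph{components} of $H_s$ are the functions
\[
s_{k,m}(t,f)=s\!\left(t+k,\,f+\tfrac mL\right)e^{j2\pi(f+m/L)t},\qquad (t,f)\in U,\quad (k,m)\in\Sigma ,
\]
which we collect in a vector $\bs(t,f)\in\C^{L^2}$. A cell is \emph{active} if its component is nonzero.

\subsection{Identifiability}

\begin{definition}[\cite{HB}]\label{def:id}
A set $\mathcal Q$ of operators is identifiable if there are an input $x\in S_0'(\R)$ and constants $0<\alpha\le\beta<\infty$ with
\begin{equation}
\alpha\hn{H_1-H_2}\le\norm{H_1x-H_2x}\le\beta\hn{H_1-H_2}\qquad\text{for all }H_1,H_2\in\mathcal Q .
\label{eq:stable}
\end{equation}
\end{definition}

\section{Main results}\label{sec:main}

The three theorems are numbered as in \cite{HB}. The first concerns known support. We do not assume it, but recover it along the way.

\begin{theorem}[\cite{PW06}]\label{thm:known}
$\HG$ is identifiable if and only if $|\Gamma|/L\le1$.
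\end{theorem}

Areas are multiples of $1/L$, so $\X=\mathcal X(\lfloor\Delta L\rfloor/L)$. Nothing is lost by assuming, as we do below, that $\Delta L$ is an integer.

\begin{theorem}[\cite{HB}]\label{thm:main}
$\X$ is identifiable if and only if $\Delta\le1/2$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:known} and \ref{thm:main}]
See Section~\ref{sec:proof}.
\end{proof}

For an arbitrary real $\Delta$ the criterion thus reads $2\lfloor\Delta L\rfloor\le L$, and it holds on every grid precisely when $\Delta\le1/2$. The rounding is implicit in \cite{HB}, where regions of area exactly $\Delta$ are chosen. It cannot be omitted, since for $L=3$ we have $\mathcal X(0.6)=\mathcal X(1/3)$.

Next, let $\Y$ consist of the operators in $\X$ whose nonzero components are linearly independent. This is the meaning of ``almost all'' in \cite{HB}. For instance, if the components are random combinations of $L$ or more fixed independent functions, with coefficients having a joint density, they are independent with probability one.

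\begin{theorem}[cf.\ \cite{HB}]\label{thm:almost}
Let $\Delta<1$. There is an input $x$ such that each $H\in\Y$ admits a constant $\alpha_H>0$ with
\begin{equation}
\norm{Hx-H'x}\ge\alpha_H\hn{H-H'}\qquad\text{for all }H'\in\X .
\label{eq:pointwise}
\end{equation}
In particular, $Hx$ determines $H$ within $\X$. If $\Delta>1/2$, no input satisfies the lower bound in \eqref{eq:stable} with a single constant $\alpha>0$ on all of $\Y$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:almost}.
\end{proof}

Theorem~3 of \cite{HB} calls $\Y$ identifiable for $\Delta<1$, and its proof establishes that the response determines the operator. The last assertion above shows that this cannot be read in the uniform sense of Definition~\ref{def:id}. Inequality \eqref{eq:pointwise} is a form of stability that does hold.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Necessity}\label{sec:nec}

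Let $O_\Gamma$ be the union of the interiors of the cells $U_\gamma$, $\gamma\in\Gamma$.

\begin{lemma}\label{lem:count}
Let $x\in S_0'(\R)$ and $\alpha>0$. If $\norm{H_sx}\ge\alpha\norm{s}$ for all $s\in C_c^\infty(O_\Gamma)$, then $|\Gamma|\le L$.
\end{lemma}

\begin{proof}
For $\mu=(a,b)\in\Z^2$, put $e_\mu(\tau,\nu)=e^{j2\pi(b\tau-a\nu)}$. The functions
\[
g_\mu=\rho(\mu)1_{[0,1)}\quad(\mu\in\Z^2),\qquad\qquad
u_{\gamma,\mu}=\sqrt L\,1_{U_\gamma}e_\mu\quad(\gamma\in\Gamma,\ \mu\in L\Z\times\Z)
\]
form an orthonormal basis of $L^2(\R)$ and an orthonormal system in $L^2(\R^2)$, respectively. Per unit area in $\mu$, there is one function of the first kind and there are $|\Gamma|/L$ of the second. We compare these two numbers.

\emph{Step 1: modulating by $e_\mu$ places the response near $g_\mu$.}
For each $s\in C_c^\infty(\R^2)$ there is a constant $C$ such that
\begin{equation}
|\ip{H_{se_\mu}x}{g_{\mu+(p,q)}}|\le\frac{C}{(1+|p|)(1+|q|)}\qquad\text{for all }\mu,(p,q)\in\Z^2 .
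\label{eq:decay}
\end{equation}
Indeed, $\rho(\mu)\rho(\tau,\nu)\rho(\mu)^{-1}=e_\mu(\tau,\nu)\rho(\tau,\nu)$ gives $H_{se_\mu}=\rho(\mu)H_s\rho(\mu)^{-1}$. Also $g_{\mu+(p,q)}=\rho(\mu)g_{(p,q)}$. The inner product therefore equals
\[
\int_p^{p+1}y(t)e^{-j2\pi qt}\,dt,\qquad y=H_s\rho(\mu)^{-1}x .
\]
The kernel $\kappa_s$ in \eqref{eq:kernel} is a Schwartz function, and the $S_0'$ norm of $\rho(\mu)^{-1}x$ does not depend on $\mu$. Hence $|y(t)|+|y'(t)|\le C'/(1+|t|)$ uniformly in $\mu$. This gives \eqref{eq:decay} directly for $q=0$, and after one integration by parts for $q\ne0$.

\emph{Step 2: counting.}
Fix $\varepsilon>0$ and a cutoff $\chi\in C_c^\infty(O_\Gamma)$ with $\sqrt L\,\norm{(1-\chi)1_{U_\gamma}}\le\varepsilon$ for all $\gamma\in\Gamma$. Apply Step~1 to the finitely many smooth functions $\sqrt L\,\chi1_{U_\gamma}$. The right side of \eqref{eq:decay} is square summable, so there is an integer $R$ with
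\begin{equation}
\sum_{\max(|p|,|q|)>R}|\ip{H_{\chi u_{\gamma,\mu}}x}{g_{\mu+(p,q)}}|^2\le\alpha^2\varepsilon^2\qquad\text{for all }\gamma,\mu .
\label{eq:tail}
\end{equation}
Let $N$ be a positive multiple of $L$. Let $\mathcal V$ be the span of the $u_{\gamma,\mu}$ with $\mu\in[0,N)^2$, which has dimension $n=|\Gamma|N^2/L$. Let $Q$ be the orthogonal projection onto the span of the $(N+2R)^2$ functions $g_\lambda$ with $\lambda\in[-R,N+R)^2$. Consider the nonnegative Hermitian form
\[
E(v)=2\norm{(1-\chi)v}^2+2\alpha^{-2}\norm{(I-Q)H_{\chi v}x}^2,\qquad v\in\mathcal V .
\]
By the choice of $\chi$ and \eqref{eq:tail}, $E\le4\varepsilon^2$ at each basis vector $u_{\gamma,\mu}$ of $\mathcal V$. So $\operatorname{tr}E\le4\varepsilon^2n$.

On the other hand, the equation $QH_{\chi v}x=0$ defines a subspace of $\mathcal V$ of dimension at least $n-(N+2R)^2$. On this subspace the hypothesis gives
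\[
\norm v\le\norm{(1-\chi)v}+\norm{\chi v}\le\norm{(1-\chi)v}+\alpha^{-1}\norm{(I-Q)H_{\chi v}x},
\]
so that $E(v)\ge\norm v^2$ there. Consequently
\[
n-(N+2R)^2\le\operatorname{tr}E\le4\varepsilon^2n .
\]
Dividing by $N^2$ and letting $N\to\infty$ yields $(1-4\varepsilon^2)|\Gamma|/L\le1$. Now let $\varepsilon\to0$.
\end{proof}

Lemma~\ref{lem:count} contains the ``only if'' part of Theorem~\ref{thm:known}. For Theorem~\ref{thm:main}, let $\Delta>1/2$, so that $2\Delta L\ge L+1$. Choose a set $\Gamma$ of $L+1\le L^2$ cells and split it into two parts with at most $\Delta L$ cells each. Every $s\in C_c^\infty(O_\Gamma)$ is a difference of two smooth functions, one supported in each part. Thus $H_s=H_1-H_2$ with $H_1,H_2\in\X$. The lower bound in \eqref{eq:stable} would then imply $L+1\le L$ by Lemma~\ref{lem:count}. Hence $\X$ is not identifiable.

\subsection{Sufficiency}\label{sec:suff}

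Let $\omega=e^{j2\pi/L}$, and read the indices of vectors in $\C^L$ modulo $L$. Define the cyclic shift and the modulation by $[\bS\bc]_p=c_{p-1}$ and $[\bD\bc]_p=\omega^pc_p$. They satisfy
\begin{equation}
\bD\bS=\omega\,\bS\bD .
\label{eq:comm}
\end{equation}
For $(k,m)\in\Sigma$, put $\bW_{k,m}=\bD^m\bS^k$. These $L^2$ matrices are linearly independent: different $k$ occupy different cyclic diagonals, and for fixed $k$ the diagonals $(\omega^{mp})_p$ form the Fourier basis.

Let $\bA$ be the $L\times L^2$ matrix with columns $\bW_{k,m}\bc=(\omega^{mp}c_{p-k})_p$. We probe with
\begin{equation}
x(t)=\sum_{n\in\Z}c_n\,\delta(t-n).
\label{eq:train}
\end{equation}

\begin{lemma}\label{lem:parseval}
If $\operatorname{supp}s\subseteq M_\Sigma$, then
\[
\hn{H_s}^2=\int_U\norm{\bs(t,f)}_2^2\,dt\,df,\qquad
\norm{H_sx}^2=\frac1L\int_U\norm{\bA\bs(t,f)}_2^2\,dt\,df .
\]
\end{lemma}

\begin{proof}
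The first identity holds because the cells partition $M_\Sigma$. For $t\in[0,1)$ and $q\in\Z$, insert \eqref{eq:train} in \eqref{eq:kernel} and substitute $n=q-k$ and $\nu=f+m/L$. This gives
\[
(H_sx)(t+q)=\sum_{k=0}^{L-1}c_{q-k}\int s(t+k,\nu)e^{j2\pi\nu(t+q)}\,d\nu
=\int_0^{1/L}[\bA\bs(t,f)]_q\,e^{j2\pi qf}\,df .
\]
As $q$ runs through one residue class modulo $L$, the entry $[\bA\bs]_q$ stays the same, while the functions $\sqrt L\,e^{j2\pi qf}$ run through an orthonormal basis of $L^2[0,1/L)$. Apply Parseval's identity in each class, add the results, and integrate over $t$.
\end{proof}

\begin{lemma}\label{lem:spark}
For almost all $\bc\in\C^L$, any $L$ columns of $\bA$ are linearly independent.
\end{lemma}

\begin{proof}
Regard $c_0,\dots,c_{L-1}$ as indeterminates. It suffices to show that any $L$ columns are independent over the field $\C(c_0,\dots,c_{L-1})$. The finitely many $L\times L$ minors are then nonzero polynomials, and each vanishes only on a null set.

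Suppose not, and relabel so that $\bW_0\bc,\dots,\bW_r\bc$ is a minimal dependent set of columns, with $r<L$. By minimality, the linear relation among them is unique up to a factor from the field, and none of its coefficients is zero. By Cramer's rule the coefficients can be taken to be signed $r\times r$ minors, which are homogeneous polynomials of degree $r$. Cancelling their greatest common divisor leaves
\begin{equation}
\sum_{i=0}^rP_i(\bc)\,\bW_i\bc=\mathbf 0 ,
\label{eq:rel}
\end{equation}
where the $P_i$ are homogeneous of one degree $d\le r<L$ and have no common factor. Any other relation among these columns whose coefficients are polynomials of degree $d$ is a \emph{constant} multiple of \eqref{eq:rel}. Indeed, the denominator of the factor, in lowest terms, divides every $P_i$ and so is constant. Comparing degrees shows that the numerator is constant too.

Let $\bV$ be $\bS$ or $\bD$. By \eqref{eq:comm}, $\bW_i\bV=\zeta_i\bV\bW_i$ with scalars $\zeta_i\neq0$. Replacing $\bc$ by $\bV\bc$ in \eqref{eq:rel} and multiplying by $\bV^{-1}$ gives
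\[
\sum_{i=0}^r\zeta_iP_i(\bV\bc)\,\bW_i\bc=\mathbf 0 ,
\]
another relation of degree $d$. Hence $P_0(\bS\bc)=aP_0(\bc)$ and $P_0(\bD\bc)=bP_0(\bc)$ for some nonzero constants $a,b$. Using \eqref{eq:comm} once more,
\[
ab\,P_0(\bc)=P_0(\bD\bS\bc)=P_0(\omega\,\bS\bD\bc)=\omega^d\,ab\,P_0(\bc).
\]
So $\omega^d=1$, and $d<L$ forces $d=0$. The $P_i$ are therefore constants, and \eqref{eq:rel} says that $\sum_iP_i\bW_i=\mathbf 0$. This contradicts the linear independence of the matrices $\bW_i$.
\end{proof}

Fix $\bc$ as in Lemma~\ref{lem:spark}. There are only finitely many sets of $L$ columns, so there are constants $0<\alpha\le\beta<\infty$ with
\begin{equation}
\alpha\norm{\bv}_2\le L^{-1/2}\norm{\bA\bv}_2\le\beta\norm{\bv}_2
\label{eq:sparse}
\end{equation}
for all $\bv\in\C^{L^2}$ having at most $L$ nonzero entries. By Lemma~\ref{lem:parseval},
\begin{equation}
\alpha\hn{H}\le\norm{Hx}\le\beta\hn{H}\qquad\text{whenever $H\in\mathcal H_{M_\Sigma}$ has at most $L$ active cells.}
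\label{eq:bounds}
\end{equation}
This gives the ``if'' part of Theorem~\ref{thm:known}. If $\Delta\le1/2$ and $H_1,H_2\in\X$, then $H_1-H_2$ has at most $2\Delta L\le L$ active cells, and \eqref{eq:bounds} becomes \eqref{eq:stable}. The proof of Theorem~\ref{thm:main} is complete.\qed

\section{Identification for almost all $H\in\X$}\label{sec:almost}

The idea, taken from the subspace argument in \cite{HB}, is that independent components make each active column of $\bA$ visible in the response.

\begin{proof}[Proof of Theorem \ref{thm:almost}]
Keep $\bc$, $x$, and $\alpha$ from Section~\ref{sec:suff}. Let $H\in\Y$ and $H'\in\X$ have component vectors $\bs,\bs'$ and sets of active cells $\Gamma,\Gamma'$. Both sets have fewer than $L$ elements. If $\Gamma\subseteq\Gamma'$, then \eqref{eq:bounds} applies to $H-H'$ and gives \eqref{eq:pointwise} with the constant $\alpha$.

Otherwise pick $\gamma\in\Gamma\setminus\Gamma'$. Since the components of $H$ indexed by $\Gamma$ are independent, they have a biorthogonal system $(\phi_\eta)_{\eta\in\Gamma}$ in $L^2(U)$, which we fix depending on $H$ only. The vector
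\[
\bv=\int_U\bigl(\bs(t,f)-\bs'(t,f)\bigr)\,\overline{\phi_\gamma(t,f)}\,dt\,df
\]
has entry $1$ at $\gamma$ and vanishes outside $\Gamma'\cup\{\gamma\}$, a set of at most $L$ indices. By \eqref{eq:sparse}, the Cauchy--Schwarz inequality, and Lemma~\ref{lem:parseval},
\[
\alpha\le L^{-1/2}\norm{\bA\bv}_2\le\norm{\phi_\gamma}\,\norm{Hx-H'x}.
\]
Thus $\norm{Hx-H'x}\ge\sigma_H$, where $\sigma_H=\alpha/\max_{\eta\in\Gamma}\norm{\phi_\eta}$. Applying \eqref{eq:bounds} to $H$ and to $H'$ separately, we obtain
\[
\alpha\hn{H-H'}\le\norm{Hx}+\norm{H'x}\le2\norm{Hx}+\norm{Hx-H'x}
\le\Bigl(1+\frac{2\norm{Hx}}{\sigma_H}\Bigr)\norm{Hx-H'x}.
\]
This proves \eqref{eq:pointwise}.

For the last assertion, suppose that some input satisfies the lower bound in \eqref{eq:stable} on $\Y$. For $i=1,2$, let $H_i\in\mathcal H_{M_{\Gamma_i}}$ with $|\Gamma_i|\le\Delta L$. Choose an operator $G_i$ with spreading function in $C_c^\infty(O_{\Gamma_i})$ whose components indexed by $\Gamma_i$ are nonzero and have disjoint supports in $U$. The Gram determinant of the corresponding components of $H_i+\varepsilon G_i$ is a polynomial in $\varepsilon\in\R$ with nonzero leading coefficient. Hence $H_i+\varepsilon G_i\in\Y$ for all small $\varepsilon\ne0$. Letting $\varepsilon\to0$ extends the lower bound to the pair $H_1,H_2$, and so to all of $\X$. The argument of Section~\ref{sec:nec}, which uses only the lower bound, then gives $\Delta\le1/2$.
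\end{proof}

\end{document}
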